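\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\begin{document}

\title{Chaos at long delay in the $q$--deformed logistic map with feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fully chaotic logistic map with delayed feedback is analyzed under the Tsallis and the quantum--group deformation. For the quantum--group type, which is conjugate to the undeformed map, we prove that the topological entropy is positive at all sufficiently long delays, for every feedback strength $0<\beta<1$ other than $3/5$. For the Tsallis type the same holds below an explicit value of $\beta$, again with one exception. Above a second explicit value, which is sharp, every orbit tends to zero whatever the delay.
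\end{abstract}
\maketitle

\section{Introduction}

A $q$--deformation replaces a variable $x$ by a function $[x]$ that reduces to $x$ at $q=1$. Two such replacements have been made in the logistic map $x_{n+1}=\alpha x_n(1-x_n)$. One comes from Tsallis statistics \cite{tsallis,js} and the other from quantum groups \cite{bp}. The entropy of deformed maps without delay is studied in \cite{cm}.

Delayed feedback is a standard way of controlling chaos \cite{pyragas}. Buchner and \.Zebrowski \cite{bz} applied it to the logistic map, mixing a fraction $\beta$ of the state $\tau$ steps back into each iterate. Stability conditions for a related scheme are given in \cite{mpm}. Shrimali and Banerjee \cite{sb} combined this feedback with both deformations and linearized the resulting maps about zero for $\tau=1$. From simulations at $\alpha=4$ they concluded that a longer delay preserves the steady state in the Tsallis case and brings chaos back in the quantum--group case.

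The proofs of chaos known to us for such difference equations are perturbative. Misiurewicz and Zgliczy\'nski \cite{mz} showed that entropy survives small multidimensional perturbations of an interval map. Kennedy and Yorke \cite{ky}, Li and Malkin \cite{lm}, and Juang, Li and Malkin \cite{jlm} obtained shift dynamics or positive entropy near a singular limit. For the present maps, results of this kind apply to small $\beta$. In continuous time, chaos in the Mackey--Glass equation was recently proved with computer assistance, near one set of parameters \cite{hlm}.

Here we prove the return of chaos with no smallness assumption on the feedback. We perturb a cycle of length $\tau+1$ that passes very close to the critical point. The dynamics near it reduces to a quadratic equation containing a sharp low-pass filter. This equation has a pulse solution, and we join pulses into trains whose spacings encode arbitrary binary sequences. Several ingredients are borrowed: the two-index form of a delayed system \cite{aglm}, quadratic rescaling near a tangency \cite{pt}, coding by signs as in the anti-integrable limit \cite{aa}, and Lyapunov--Schmidt gluing of pulses \cite{lin,sand}. The usual gluing theorems need exponentially localized pulses. Ours decay only like $1/|t|$, so we carry out the gluing in full.

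Section II defines the maps and states the results. Sections III A and III B treat the Tsallis and the quantum--group type, and Section IV lists what remains open.

\section{Deformed maps with delayed feedback}

The Tsallis type map of \cite{sb} is
\begin{equation}
x_{n+1}=\alpha(1-\beta)[x_n](1-[x_n])+\beta[x_{n-\tau}],\qquad [x]=\frac{x}{1+p(1-x)},\label{T}
\end{equation}
where $p=1-q$ and $q<2$. The quantum--group type map is
\begin{equation}
[x_{n+1}]=\alpha(1-\beta)[x_n](1-[x_n])+\beta[x_{n-\tau}],\qquad [x]=\frac{1-q^x}{1-q},\label{Q}
\end{equation}
where $q>0$. For $0<\alpha\le4$ and $0<\beta<1$, each defines a continuous map of the cube $[0,1]^{\tau+1}$ into itself. We write $h_{\rm top}$ for its topological entropy. Put
\[
\beta_1(q)=\min\Big\{2-q,\ \frac1{2-q},\ \frac{2+q}3\Big\},\qquad
\beta_2(q)=\begin{cases}(2+q)/3,&2/3\le q<1,\\ 1-p/(2\sqrt{1+p}-\sqrt p)^2,&q<2/3.\end{cases}
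\]

\begin{theorem}\label{tT}
Let $0<\beta<\beta_1(q)$ and $\beta\ne(2+q)/5$. There are $c,C,\tau_0>0$ such that the map (\ref{T}) has $h_{\rm top}\ge c\tau^{-2}$ for every $\tau\ge\tau_0$ and every $\alpha\in[4-e^{-C\tau},4]$.
\end{theorem}

\begin{theorem}\label{tQ}
The same conclusion holds for the map (\ref{Q}), for every $q>0$ and every $\beta\in(0,1)$ with $\beta\neq3/5$.
\end{theorem}

\begin{theorem}\label{tS}
Let $\alpha=4$ and $q<1$, and let $\tau$ be arbitrary. If $\beta>\beta_2(q)$, every orbit of (\ref{T}) tends to zero. If $\beta<\beta_2(q)$, there is a positive steady state.
\end{theorem}

The linear threshold found in \cite{sb} is $(2+q)/3$ at $\alpha=4$. The global threshold $\beta_2$ is strictly larger when $q<2/3$. For $q=1/2$ we have $\beta_1=2/3$ and $\beta_2=1-1/(13-4\sqrt3)\approx0.835$. The critical values reported in \cite{sb} for this $q$, which fall from $0.76$ to $0.63$ as $\tau$ grows, therefore do not mark global convergence for (\ref{T}). For $0.63<\beta<2/3$ the map even has positive entropy at all long delays.

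\section{Analysis of the deformed maps at long delay}

\subsection{Tsallis type deformation}

Set $N=\tau+1$, $F(x)=4(1-\beta)[x](1-[x])$ and $H(x)=\beta[x]$. Define $x_c$ by $[x_c]=1/2$. With $y=[x]$,
\begin{equation}
x-F(x)-H(x)=y\,\Theta(y),\qquad \Theta(y)=\frac{1+p}{1+py}-4(1-\beta)(1-y)-\beta.\label{theta}
\end{equation}
The function $\Theta$ is convex on $[0,1]$, and $\Theta(1)>0$.

\subsubsection{Global stability of the steady state}

We first prove Theorem \ref{tS}, so here $p>0$. With $s=1-y\in(0,1)$, the inequality $\Theta(y)>0$ reads
\[
(1-\beta)\big(4+5p-4ps-(1+p)/s\big)<p .
\]
The supremum of the bracket is $3$ for $p\le1/3$, and $(2\sqrt{1+p}-\sqrt p)^2$ otherwise. Hence for $\beta<\beta_2$ the function $\Theta$ changes sign, which gives a positive steady state. For $\beta>\beta_2$ it is positive on $(0,1]$.

In the latter case let $\hat H=1-\beta+H$, so that $x_{n+N}\le\hat H(x_n)$. This function is increasing and convex, with $\hat H(1)=1$ and $\hat H(x_c)<x_c$. Its iterates therefore carry every $x<1$ below $x_c$ and keep it there. If $x_{n+1}=x_{n+1+N}=1$ with $n\geq0$, then $x_n=x_{n+N}=x_c$, contradicting $\hat H(x_c)<x_c$. So every residue class modulo $N$ eventually stays below $x_c$. Since $F$ increases on $[0,x_c]$, the number $X=\limsup x_n$ satisfies $X\le F(X)+H(X)$. By (\ref{theta}), $X=0$. \eop

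\subsubsection{Reduction near a long cycle}

The rest of Section III A proves Theorem \ref{tT}. Constants $c,C$ do not depend on $N$, and $N$ is large. We write $\|\cdot\|$ for the norm of $\ell^\infty(\Z)$ and of operators on it. It suffices to show that every sequence $N\to\infty$, with any admissible values of $\alpha$, has a subsequence on which $N^2h_{\rm top}$ is bounded below by a positive number.

Since $\beta<\beta_1$, we have $0<H'<1$ on $[0,1]$. Hence $\Psi=({\rm id}-H)^{-1}\circ F$ is an analytic unimodal map of $[0,1]$. Its critical point $x_c$ is nondegenerate, $\Psi(x_c)=1$, and $\Psi(0)=\Psi(1)=0$. Every $N$-cycle of $\Psi$ solves (\ref{T}) with $\alpha=4$. Put
\[
b=H'(0)=\frac{\beta}{1+p},\qquad \mu^2=\Psi'(0)=\frac{F'(0)}{1-b}=\frac{4(1-\beta)}{1+p-\beta}.
\]
The condition $\beta<(2+q)/3$ gives $\mu>1$ and $\Theta(0)<0$. Also $\Theta(1/2)<0$, because $\Psi(x_c)>x_c$. By convexity, $\Psi(x)>x$ on $(0,x_c]$.

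Let $L_-$ and $L_+$ be the left and right inverse branches of $\Psi$. Then $L_-^m\to0$ uniformly. By Koenigs' linearization theorem, $\mu^{2m}L_-^m$ converges in $C^1$ near $x_c$ to a positive function. Take a fixed point $\bar x_0^\pm$ of $L_\pm\circ L_+\circ L_-^{N-2}$, and let $\bar x_j^\pm$ be its $\Psi$-orbit. Since $\Psi^2(x)\sim{\rm const}\,(x-x_c)^2$, there is $c_*>0$ such that
\begin{equation}
\bar x_0^\pm-x_c=\pm(c_*+o(1))\mu^{-N},\qquad \bar x_j^\pm\le C\mu^{2(j-N)}\ \ (2\le j\le N),\qquad |\bar x_j^+-\bar x_j^-|\le C\mu^{-N}.\label{cycle}
\end{equation}
For either cycle put $f_j=F'(\bar x_j)$ and $b_j=H'(\bar x_j)$. Then $|f_0|\asymp\mu^{-N}$, the numbers $f_1,\dots,f_{N-1}$ stay away from zero, and
\begin{equation}
\sum_{j=1}^N\big(|f_j-F'(0)|+|b_j-b|\big)\le C.\label{summ}
\end{equation}

We look for solutions defined for all $n\in\Z$. Write $x_{j+Nt}=\bar x_j+w_j(t)$ for $0\le j\le N$ and $t\in\Z$. Let $(Sw)(t)=w(t-1)$; this operator has symbol $e^{-i\omega}$. Then (\ref{T}) with $\alpha=4$ becomes
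\[
(1-b_{j+1}S)w_{j+1}=f_jw_j+\tfrac12F''(\bar x_j)w_j^2+O(w_j^3)+O\big((Sw_{j+1})^2\big),\qquad w_0=Sw_N .
\]
Rescale by $w_0=\delta v$ and $w_j=f_0\delta\mu^{j-1}y_j$ for $j\ge1$, where $\delta=-2f_0/F''(\bar x_0)$. This gives
\begin{equation}
y_1=A_0(v-v^2)+r_1,\qquad y_{j+1}=A_jy_j+r_{j+1}\ \ (1\le j<N),\qquad v=\gamma Sy_N,\label{loop}
\end{equation}
where
\[
A_0=(1-b_1S)^{-1},\qquad A_j=\mu^{-1}f_j(1-b_{j+1}S)^{-1},\qquad \gamma=f_0\mu^{N-1},\quad|\gamma|\asymp1 .
\]
Call a term \emph{negligible} if its norm is $O(N^C\mu^{-N})$. Since $|\delta|\asymp\mu^{-N}$ and $|f_0\delta|\mu^j\le C\mu^{-N}$ for $j\le N$, all the $r_j$ are negligible when $\|v\|\le C$ and $\|y_j\|\le N^2$. Taking $\alpha\in[4-\mu^{-3N},4]$ adds only $O(\mu^{-N})$ to each $r_j$. The proof therefore covers these values of $\alpha$.

A solution of (\ref{loop}) within these bounds gives an orbit in $[0,1]$. Indeed, $x_{Nt}$ is close to $x_c$ for all $t$. Suppose that $x_{j+Nt}\in[0,1]$ for all $t$. Then $X(t)=x_{j+1+Nt}$ satisfies $X(t)-H(X(t-1))\in[0,1-\beta]$. Near $[0,1]$, $H$ is an increasing contraction with $H(0)=0$ and $H(1)=\beta$. So $\sup_t{\rm dist}(X(t),[0,1])=0$, and the claim follows by induction on $j$.

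The gain around the loop (\ref{loop}) is $G=\gamma SA_{N-1}\cdots A_0$. Let
\[
A(\omega)=\frac{\mu(1-b)}{1-be^{-i\omega}} .
\]
By (\ref{summ}), on a fixed strip about the real axis, any product of $k$ distinct symbols $A_j$ has modulus comparable to $|A|^k$. In particular
\begin{equation}
G(\omega)=C_N(\omega)A(\omega)^N,\qquad C_N\text{ analytic},\quad c\le|C_N|\le C.\label{gain}
\end{equation}
By (\ref{cycle}), the gains of the two cycles satisfy $G^+/G^-\to-1$ uniformly. The function $|A|$ decreases strictly on $[0,\pi]$, starting from $\mu>1$. There are thus two regimes, $|A(\pi)|\ge1$ and $|A(\pi)|<1$.

In each regime we solve the linear part of (\ref{loop}) for $y_1,\dots,y_N$ in terms of $v$ and the $r_j$. This gives a map of the box $\|y_j\|\le N^2$ into itself. One equation for $v$ remains, containing a negligible term $e$ that depends on all the unknowns. We then apply the Schauder--Tychonoff theorem to all unknowns together, in the topology of pointwise convergence. In this topology our boxes are compact and convex. Our maps are continuous, being built from pointwise operations, summable convolution kernels, norm-convergent series and inverses of finite blocks. So only bounds need checking, and the $y_j$ can be left implicit.

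\subsubsection{All frequencies amplified}

Suppose $|A(\pi)|\ge1$. Then $\|A^{-1}\|=1/|A(\pi)|\le1$, so products of distinct $A_j^{-1}$ are uniformly bounded by (\ref{summ}). Solving (\ref{loop}) backwards gives bounded $y_j$ and
\[
v-v^2=Zv+e,\qquad Z=G^{-1}.
\]
The kernel of $A^{-N}$ is $(-1)^t|A(\pi)|^{-N}$ times the binomial distribution with parameters $N$ and $b/(1+b)$. The kernel of $C_N^{-1}$ is bounded in $\ell^1$. So $Z$ has kernel $(-1)^tK(t)$, with
\[
\sum_t|K(t)|\le C,\qquad\sum_t|K(t)-K(t-1)|\le CN^{-1/2}.
\]

Let $\sigma\in\{\pm1\}^\Z$ be any concatenation of the blocks $\pm(1,1,-1,-1)$. The sequences $(-1)^t$, $\sigma(t)$ and $(-1)^t\sigma(t)$ have bounded partial sums. Summation by parts gives $\|Z1\|+\|Z\sigma\|\le CN^{-1/2}$. The sequence $(-1)^t(Zu)(t)$ has increments at most $CN^{-1/2}\|u\|$, so the same argument gives $\|Z\sigma Z\|\le CN^{-1/2}$. Hence $(I+\sigma Z)^{-1}=(I-\sigma Z)(I-(\sigma Z)^2)^{-1}$ is uniformly bounded.

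With $v=(1+\sigma)/2+u$ the equation becomes
\[
u=-(I+\sigma Z)^{-1}\sigma\big(\tfrac12Z(1+\sigma)+u^2+e\big).
\]
The right side preserves a ball of radius $O(N^{-1/2})$. So every $\sigma$ yields a solution. Different choices of a block yield orbits at least $|\delta|/2$ apart. There is one binary choice in every $4N$ steps, and therefore $h_{\rm top}\ge(\log2)/(4N)$.

\subsubsection{A sharp filter}

From now on $|A(\pi)|<1$. Define $\omega_0\in(0,\pi)$ by $|A(\omega_0)|=1$, and put
\[
\zeta=-\frac{A'(\omega_0)}{A(\omega_0)}=\frac{b\,\big(\sin\omega_0+i(\cos\omega_0-b)\big)}{|e^{i\omega_0}-b|^2}.
\]
Then $\re\zeta>0$. The equality $\cos\omega_0=b$ is equivalent to $\mu^2(1-b)=1+b$, that is, to $\beta=(2+q)/5$. This value is excluded, so $\im\zeta\ne0$.

Pass to a subsequence on which $1/G^+(\omega_0)$ converges. By (\ref{gain}),
\[
1/G(\omega_0+\xi/N)\to z(\xi)=z_0e^{\zeta\xi},\qquad z_0\ne0,
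\]
locally uniformly for complex $\xi$. Changing the cycle changes the sign of $z_0$, and $|z(\xi)|=1$ at just one real $\xi$. We can therefore choose the cycle so that $z(\xi)\ne1$ for all real $\xi$. Define
\[
m(\xi)=\frac1{1-z(\xi)},\qquad d(\xi)=m(\xi)-1_{\xi<0},\qquad D(x)=\frac1{2\pi}\int d(\xi)e^{i\xi x}d\xi,\qquad W(x)=D(x)+\frac1{2\pi ix}.
\]
The functions $d$ and $m'$ decay exponentially. Integration by parts gives $W(x)=-(2\pi ix)^{-1}\int m'(\xi)e^{i\xi x}d\xi$. Since $m'$ is analytic and decays in a strip, $W$ decays exponentially as well.

Let $P$ be the orthogonal projection of $\ell^2(\Z)$ onto the frequencies $B=[-\omega_0,\omega_0]$. Its kernel is $P(t)=\sin(\omega_0t)/(\pi t)$.

\begin{lemma}\label{lG}
The system (\ref{loop}) reduces to
\begin{equation}
v=\Gamma(v^2)+e,\label{main}
\end{equation}
where $\Gamma$ has symbol $G/(G-1)$. Its kernel satisfies, uniformly in $t$,
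\begin{equation}
|\Gamma(t)|\le\frac{Ce^{-c|t|/N}}{1+|t|},\qquad N\big(\Gamma(t)-P(t)\big)=2\re\big[e^{i\omega_0t}D(t/N)\big]+o(1).\label{ker}
\end{equation}
\end{lemma}

\pf Let $\Delta$ be the distance on the circle from $\re\omega$ to $\pm\omega_0$. We claim that on a strip $|\im\omega|\le c/N$,
\begin{equation}
|1-G|\ge c\max(1,|G|),\qquad \Big|\frac{G}{G-1}-1_B(\re\omega)\Big|\le Ce^{-cN\Delta}.\label{strip}
\end{equation}
There $|G|\asymp|A(\re\omega)|^N$, and $\big|\log|A(\re\omega)|\big|\ge c\Delta$. This proves the claim when $N\Delta$ exceeds a large constant. For bounded $N\Delta$ it follows from $1/G\to z\ne1$, together with conjugation symmetry at $-\omega_0$.

Consider the linear cyclic system in (\ref{loop}), with inputs $-A_0v^2+r_1,r_2,\dots,r_N$. The response of any unknown to any input has a symbol of modulus at most $C|A|^k/|1-G|$, with $0\le k\le N$. By (\ref{strip}) this is bounded on the strip, so the response has norm $O(N)$. Thus $\|y_j\|\le CN$, and $v=-G(1-G)^{-1}v^2+e$ with $e$ negligible.

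Cauchy's estimate and (\ref{strip}) bound the derivative of $G/(G-1)$ by $CNe^{-cN\Delta}$ on half of the strip. Shifting the contour and integrating by parts gives the first part of (\ref{ker}). The second part follows by putting $\omega=\pm(\omega_0+\xi/N)$ and using dominated convergence. \eop

In particular $\|\Gamma\|\le C\log N$ and $|\Gamma(t)-P(t)|\le C/N$.

\subsubsection{The pulse}

The limiting equation is $V=P(V^2)$. Let $\Lambda=2\pi/\omega_0>2$. Functions on $J=[-1,1]$ are extended by zero to the circle $\mathbb R/\Lambda\Z$, and $*$ denotes convolution on this circle.

\begin{lemma}\label{lg}
There is an even, positive, continuous function $g$ on $J$, nonincreasing on $[0,1]$, such that $g=g*g$ on $J$. Let $Th=2(g*h)|_J$ act on $L^2(J)$. Then $\ker(I-T)$ is spanned by $\xi g(\xi)$ if $\Lambda\ge3$, and is zero if $\Lambda<3$.
\end{lemma}

\pf \emph{Existence.} Let $\mathcal C$ be the cone of even, nonnegative functions in $L^2(J)$ that are nonincreasing on $[0,1]$. The overlap of two arcs is a nonincreasing function of the distance between their centers. Hence $(u*u')|_J\in\mathcal C$ whenever $u,u'\in\mathcal C$.

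Maximize $\langle u*u,u\rangle$ over the unit vectors of $\mathcal C$, and call the supremum $M_0$. By Helly's theorem, a maximizing sequence has a subsequence converging almost everywhere, and hence in $L^{3/2}$. By Young's inequality its limit $u$ is a maximizer. Varying $u$ in the admissible direction $w=(u*u)|_J$ gives $\|w\|_2^2\le\langle u,w\rangle^2$. So $w=M_0u$, and $g=u/M_0$ solves the equation. It is continuous because $g*g$ is. It is positive on $J$ because convolution doubles an interval of positivity about zero.

Put $g_0=\max g=g(0)=\|g\|_2^2=M_0^{-2}$ and $\kappa=\max(0,3-\Lambda)$. For $s\in J$,
\[
(1_J*1_J)(s)=2-|s|+(|s|-\Lambda+2)_+ .
\]
The constant trial function gives $M_0\ge(3+\kappa^2)/2^{3/2}$. Therefore
\begin{equation}
(9+6\kappa^2)g_0\le8.\label{g0}
\end{equation}

\emph{Even functions.} The operator $T$ is self-adjoint and preserves parity. Its squared Hilbert--Schmidt norm on even functions is $2I_1+2I_2$, where
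\[
I_1=\iint_{J^2}g(\xi-\eta)^2,\qquad I_2=4\iint_{[0,1]^2}g(\xi-\eta)g(\xi+\eta).
\]
From $g\le g_0$ and $\int g^2=g_0$ we get $\int|s|g^2\ge1/4$. Hence
\[
I_1=\int_J(1_J*1_J)\,g^2\le2g_0-\tfrac14+\kappa^2g_0^2 .
\]
In $I_2$, the region $\xi+\eta\le1$ contributes $2(\int_0^1g)^2\le g_0$. The only other contribution comes from the region $\xi+\eta\ge\Lambda-1$, of area $\kappa^2/2$, and is at most $2\kappa^2g_0^2$. Using (\ref{g0}),
\[
2I_1+2I_2\le6g_0+6\kappa^2g_0^2-\tfrac12\le14g_0-9g_0^2-\tfrac12\le\tfrac{49}9-\tfrac12<5 .
\]
Since $Tg=2g$, all other even eigenvalues have modulus less than $1$.

\emph{Odd functions.} Here $T$ acts on $L^2(0,1)$ with kernel $\mathcal K(\xi,\eta)=2(g(\xi-\eta)-g(\xi+\eta))$. This is nonnegative, because ${\rm dist}(\xi+\eta,\Lambda\Z)>|\xi-\eta|$. Write $g=g(1)1_J+\tilde g$ with $\tilde g\in\mathcal C$. The term $g(1)^2\,1_J*1_J$ in $g*g$ shows that $g$ decreases strictly on an interval to the right of $0$. So $\mathcal K>0$ on a band about the diagonal.

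Let $\psi=\xi g$, and let $\eta'\in J$ represent $\xi-\eta$. By symmetry,
\[
(T\psi)(\xi)=\int(\eta+\eta')g(\eta)g(\eta')\,d\eta .
\]
For $\xi\in(0,1)$, the sum $\eta+\eta'$ equals $\xi$ or $\xi-\Lambda$. The second value has positive weight exactly when $\xi>\Lambda-2$. Thus $T\psi\le\psi$, with strict inequality exactly on $(\Lambda-2,1)$. For real $h=\psi\phi$,
\[
\langle h-Th,h\rangle=\int_0^1(\psi-T\psi)\psi\phi^2+\frac12\iint_{[0,1]^2}\mathcal K(\xi,\eta)\psi(\xi)\psi(\eta)\big(\phi(\xi)-\phi(\eta)\big)^2 .
\]
So $Th=h$ forces $\phi$ to be constant, and to be zero if $\Lambda<3$. \eop

Define $V(t)=\int_Jg(\xi)e^{i\omega_0\xi t}d\xi$ for real $t$. Since $g$ has bounded variation, $|V|+|V'|\le C/(1+|t|)$. Let $V_a(t)=V(t-a)$ and $V_a'(t)=V'(t-a)$ for $t\in\Z$. Then $V_a=P(V_a^2)$ for integer $a$. If $\Lambda\ge3$ this holds for all real $a$, since no frequency of $V_a^2$ is folded into the interior of $B$. We use only these values of $a$.

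Let $T_au=2P(V_au)$. This operator maps $\ell^\infty$ into $\ell^2$, is compact on $\ell^\infty$, and obeys
\begin{equation}
|T_au(t)|\le C\|u\|\,\frac{\log(2+|t-a|)}{1+|t-a|}.\label{dec}
\end{equation}
By Lemma \ref{lg} and the Fourier transform, $\ker(I-T_a)$ is zero if $\Lambda<3$ and is spanned by $V_a'$ if $\Lambda\ge3$. In the first case set $\Pi_a=0$. In the second set
\[
Q_a(u)=\sum_tV_a(t)V_a'(t)u(t),\qquad \Pi_au=\frac{Q_a(u)}{Q_a(V_a')}V_a' .
\]
The identity $V_a'=2P(V_aV_a')$ gives $Q_a(V_a')=\|V'_a\|_2^2/2>0$ and $Q_aT_a=Q_a=Q_a\Pi_a$.

In both cases $I-T_a+\Pi_a$ is injective; in the second, apply $Q_a$ first. By the Fredholm alternative it is invertible. The inverse is bounded uniformly in $a$, by continuity and invariance under integer shifts.

\subsubsection{Trains of pulses}

Fix $\rho>0$. Take centers $a_k$, $k\in\Z$, with $a_0=0$ and $|a_{k+1}-a_k-\rho N|\le C_0$. Constants may now depend on $\rho$ and $C_0$, but all estimates are uniform in $k$ and in the centers. We abbreviate $V_{a_k}$ to $V_k$, and likewise for $T$, $\Pi$ and $Q$.

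Let $\chi$ be continuous with values in $[0,1]$, equal to $1$ on $[-\rho/8,\rho/8]$ and supported in $[-\rho/4,\rho/4]$. Put $\chi_k(t)=\chi((t-a_k)/N)$ and
\[
U=\sum_k\chi_kV_k,\qquad E=\Gamma(U^2)-U,\qquad \mathcal T=\sum_k\chi_k(T_k-\Pi_k)\chi_k,\qquad Ru=2\Gamma(Uu)-\sum_k\chi_kT_k\chi_ku .
\]
Consider the map $u\mapsto\tilde u$ defined by
\begin{equation}
(I-\mathcal T)\tilde u=E+Ru+\Gamma(u^2)+e.\label{upd}
\end{equation}
If $\tilde u=u$ and $\Pi_k(\chi_ku)=0$ for all $k$, then $v=U+u$ solves (\ref{main}).

\begin{lemma}\label{lglue}
For a suitable $C_1$, the map (\ref{upd}) is well defined and preserves the ball $\|u\|\le C_1/N$. If $\Lambda\ge3$, then uniformly on this ball
\begin{equation}
\frac{NQ_k(\chi_k\tilde u)}{\omega_0g_1^2}=\im\sum_jW_j\,e^{i\omega_0(a_k-a_{k-j})}+o(1),\label{red}
\end{equation}
where $g_1=\Lambda g(1)>0$, $W_0=D(0)$, and $W_j=W(j\rho)$ for $j\ne0$.
\end{lemma}

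\pf The operator $\mathcal T$ is block diagonal. By (\ref{dec}) and the decay of $V$ and $V'$, the operator $\chi_k(T_k-\Pi_k)\chi_k$ differs from $T_k-\Pi_k$ by $o(1)$ in norm. Hence $(I-\mathcal T)^{-1}$ exists and is uniformly bounded.

Given $t$, let $a_k$ be the nearest center. For $j\ne k$ and $s\in{\rm supp}\,\chi_j$, Lemma \ref{lG} gives
\begin{equation}
|\Gamma(t-s)|\le CN^{-1}e^{-c|j-k|}.\label{far}
\end{equation}
Since $\|\chi_jV_j\|_1\le C\log N$, these $j$ contribute $O(\|u\|N^{-1}\log N)$ to $Ru(t)$. The term $j=k$ is
\[
2(\Gamma-P)(\chi_kV_ku)+(1-\chi_k)T_k\chi_ku .
\]
It obeys the same bound, by (\ref{ker}) and (\ref{dec}). Thus $\|R\|\le CN^{-1}\log N$.

At the same point $t$,
\begin{equation}
E=\sum_{j\ne k}\Gamma(\chi_j^2V_j^2)+(\Gamma-P)(\chi_k^2V_k^2)-P\big((1-\chi_k^2)V_k^2\big)+(1-\chi_k)V_k.\label{E}
\end{equation}
The first two terms are $O(1/N)$, because $\|V_j^2\|_1\le C$. The third is $O(N^{-3/2})$, by the $\ell^2$ bound on $P$. The fourth is $O(1/N)$ and vanishes near $a_k$. So $\|E\|\le C/N$. The other terms on the right of (\ref{upd}) are $O(N^{-2}\log N)$ on the ball. This proves the first assertion.

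Now let $\Lambda\ge3$, and apply $Q_k$ to (\ref{upd}). The weight $V_kV_k'$ has $\ell^1$ mass $O(1/N)$ outside the set $\{\chi_k=1\}$, and $Q_k(T_k-\Pi_k)=0$. Therefore
\[
Q_k(\chi_k\tilde u)=Q_k(E)+O(N^{-2}\log N).
\]
Poisson summation, in which only one term survives because $\Lambda\ge3$, gives
\[
\sum_sV_j(s)^2e^{-i\omega_0(s-a_j)}=g_1,\qquad\sum_tV_k(t)V_k'(t)e^{i\omega_0(t-a_k)}=-\tfrac i2\omega_0g_1 .
\]
Insert (\ref{ker}) into (\ref{E}), noting that $P(t)=2\re[e^{i\omega_0t}/(2\pi it)]$ for $t\ne0$. Dominated convergence, justified by (\ref{far}), gives
\[
NE(t)=2g_1\re\sum_jW_{k-j}e^{i\omega_0(t-a_j)}+o(1)
\]
for bounded $t-a_k$. Since $NE$ is bounded and $V_kV_k'$ is summable, we may sum this against $V_kV_k'$. The result is (\ref{red}). \eop

If $\Lambda<3$, no condition on the centers remains. Take $\rho=1$ and $a_{k+1}-a_k=N+3n_k$, with arbitrary $n_k\in\{0,1\}$. Lemma \ref{lglue} then gives a solution $v=U+O(1/N)$ for every sequence $(n_k)$.

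\subsubsection{Locking the phases}

If $\Lambda\ge3$, the centers must be adjusted so that $Q_k(\chi_ku)=0$ for all $k$. Let $n_*=\lfloor\rho N\omega_0/2\pi\rfloor$, take arbitrary $n_k\in\{0,1\}$, and set
\begin{equation}
\omega_0(a_{k+1}-a_k)=2\pi(n_*+n_k)-\vartheta+\varphi_k,\qquad|\vartheta|\le1,\quad\|\varphi\|\le1.\label{spac}
\end{equation}
The sum in (\ref{red}) does not depend on $(n_k)$. Because $W_j$ decays exponentially, its imaginary part equals
\[
\im M(\vartheta)+(\mathcal L\varphi)_k+O(\|\varphi\|^2),\qquad M(\vartheta)=\sum_jW_je^{-ij\vartheta}.
\]
Here $\mathcal L$ is a convolution operator with summable kernel. Substituting $\varphi_k=e^{ik\nu}$ shows that its symbol is $\varsigma(\nu)/(e^{i\nu}-1)$, where
\[
\varsigma(\nu)=\sum_j\re(W_je^{-ij\vartheta})(1-e^{-ij\nu})=\re M(\vartheta)-\tfrac12\Big(M(\vartheta+\nu)+\overline{M(\vartheta-\nu)}\Big).
\]

\begin{lemma}\label{lph}
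For small enough $\rho$ there is $\vartheta\in[-1,1]$ such that $\im M(\vartheta)=0$ and $\mathcal L$ is invertible on $\ell^\infty$.
\end{lemma}

\pf Apply Poisson summation to $D$, and use $\sum_{j\ge1}\sin(j\vartheta)/j=(\pi-\vartheta)/2$ on $(0,2\pi)$. For $|\vartheta|\le3\pi/2$ this gives
\begin{equation}
\rho M(\vartheta)=m(\vartheta/\rho)-\frac12+\frac\vartheta{2\pi}+\sum_{n\ne0}d\Big(\frac{\vartheta+2\pi n}\rho\Big).\label{poi}
\end{equation}
The last sum and its derivative are $O(e^{-c/\rho})$.

Since $\re\zeta>0$ and $\im\zeta\ne0$, the curve $z(\xi)$ spirals into the origin as $\xi\to-\infty$. So there is $\xi_0$ with $z_*=z(\xi_0)\in(-1,0)$. At this point $\im m=0$ and $\im m'=z_*(1-z_*)^{-2}\im\zeta\ne0$. By (\ref{poi}), $\im M$ vanishes at some $\vartheta=\rho\xi_\rho$, with $\xi_\rho\to\xi_0$ as $\rho\to0$.

The affine terms of (\ref{poi}) cancel in $\varsigma$. Hence $\rho\,\varsigma(\rho\eta)-\varsigma_0(\eta)$ tends to zero with its derivative, uniformly for $|\eta|\le\pi/\rho$, where
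\[
\varsigma_0(\eta)=m(\xi_0)-\tfrac12\Big(m(\xi_0+\eta)+\overline{m(\xi_0-\eta)}\Big).
\]
Put $Y=e^{i\eta\im\zeta}$. Direct calculation gives
\[
\varsigma_0(\eta)=\frac{z_*Y\big[\,Y^{-1}+z_*Y-(1+z_*)\cosh(\eta\re\zeta)\big]}{(1-z_*)(1-z_*e^{\zeta\eta})(1-z_*e^{-\bar\zeta\eta})}.
\]
The square bracket has real part $(1+z_*)\big(\cos(\eta\im\zeta)-\cosh(\eta\re\zeta)\big)$, which is negative for $\eta\ne0$. Moreover,
\[
\varsigma_0'(0)=-i\im m'(\xi_0)\ne0,\qquad\varsigma_0(\pm\infty)=m(\xi_0)-\tfrac12\ne0 .
\]
So $|\varsigma_0(\eta)|\ge c\min(1,|\eta|)$. Since $\varsigma(0)=0$, it follows that for small $\rho$ the only zero of $\varsigma$ in $[-\pi,\pi]$ is a simple one at $0$. The symbol of $\mathcal L$ thus vanishes nowhere. By Wiener's lemma, $\mathcal L$ has an inverse with summable kernel. \eop

Fix such $\rho$ and $\vartheta$. Supplement (\ref{upd}) by
\[
\tilde\varphi=\varphi-\mathcal L^{-1}\Big(\frac{NQ_k(\chi_k\tilde u)}{\omega_0g_1^2}\Big)_{k\in\Z}.
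\]
By Lemmas \ref{lglue} and \ref{lph}, $\|\tilde\varphi\|\le C\|\varphi\|^2+o(1)$. A small fixed ball of sequences $\varphi$ is therefore preserved. Each center depends on finitely many $\varphi_k$, so the combined map is continuous in the pointwise topology. At a fixed point, $Q_k(\chi_ku)=0$ for every $k$. Again every binary sequence $(n_k)$ yields a solution $v=U+O(1/N)$.

It remains to count orbits, for either range of $\Lambda$. Changing $n_k$ changes the $k$th spacing by more than $2$. This is clear for $\Lambda<3$, and follows from (\ref{spac}) and $\omega_0\le2\pi/3$ for $\Lambda\geq3$. Suppose two sequences differ among $n_0,\dots,n_{l-1}$, and call their centers $a_k$ and $a_k'$. Then there is a first index $k\in\{1,\dots,l\}$ with $|a_k-a_k'|\ge1$, and at this index $|a_k-a'_k|\le C$.

Distinct centers give distinct pulses, as their Fourier transforms show. By compactness, the two solutions $v$ differ by at least a fixed $c>0$ at some $t$ within bounded distance of $a_k$. We thus have $2^l$ orbits that are pairwise $c|\delta|$-separated within $N(l+1)(\rho N+C)$ steps. Letting $l\to\infty$,
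\[
h_{\rm top}\ge\frac{\log2}{N(\rho N+C)} .
\]
This completes the proof of Theorem \ref{tT}. \eop

\subsection{Quantum--group type deformation}

As observed in \cite{bp,sb}, this deformation is a change of variable. The map $x\mapsto X=(1-q^x)/(1-q)$ is a homeomorphism of $[0,1]$, and it turns (\ref{Q}) into
\[
X_{n+1}=\alpha(1-\beta)X_n(1-X_n)+\beta X_{n-\tau}.
\]
This is the map of \cite{bz}, and it is also (\ref{T}) at $q=1$. Since $\beta_1(1)=1$ and entropy is invariant under conjugacy, Theorem \ref{tQ} follows from Theorem \ref{tT}. Its constants do not depend on $q$. \eop

Here $\mu=2$ and $b=\beta$, and the three constructions divide the range of feedback as follows. For $\beta\le1/3$ all frequencies are amplified, and $h_{\rm top}\ge(\log2)/(4\tau+4)$ for large $\tau$. For $1/3<\beta<(3-\sqrt5)/2$ the pulses sit at integer positions. For larger $\beta$ they are held in place by one another's tails.

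\section{Conclusions}

At $\alpha=4$, feedback of any fixed strength $\beta\neq3/5$ below $1$ fails to remove chaos from the quantum--group map, or from the undeformed map, once the delay is long. This proves, in the sense of topological entropy, the return of chaos observed in \cite{sb}. Chaos also persists in the Tsallis map for $\beta<\beta_1(q)$, $\beta\ne(2+q)/5$. For $q<1$, global convergence to zero sets in exactly at $\beta_2(q)$, independently of the delay.

Several questions are left open. At $\beta=(2+q)/5$ we have $\im\zeta=0$, so Lemma \ref{lph} fails and we make no claim. The delay $\tau_0$ is not explicit. The chaotic orbits are not shown to form an attractor, and they may coexist with stable cycles. Finally, we have not determined the entropy of the Tsallis map between $\beta_1$ and $\beta_2$, for $q>1$ beyond $\beta_1$, or for $\alpha$ well below $4$.

\begin{thebibliography}{99}
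\bibitem{tsallis} C. Tsallis, J. Stat. Phys. {\bf 52}, 479 (1988).
\bibitem{js} R. Jaganathan and S. Sinha, Phys. Lett. A {\bf 338}, 277 (2005).
\bibitem{bp} S. Banerjee and R. Parthasarathy, J. Phys. A {\bf 44}, 045104 (2011).
\bibitem{cm} J. C\'anovas and M. Mu\~noz-Guillermo, Phys. Lett. A {\bf 383}, 1742 (2019).
\bibitem{pyragas} K. Pyragas, Phys. Lett. A {\bf 170}, 421 (1992).
\bibitem{bz} T. Buchner and J. J. \.Zebrowski, Phys. Rev. E {\bf 63}, 016210 (2000).
\bibitem{mpm} A. C. Mart\'{\i}, M. Ponce and C. Masoller, arXiv:nlin/0505046 (2005).
\bibitem{sb} M. D. Shrimali and S. Banerjee, {\it $q$--deformed logistic map with delay feedback}, arXiv:1203.3137 (2012).
\bibitem{mz} M. Misiurewicz and P. Zgliczy\'nski, Int. J. Bifurcation Chaos {\bf 11}, 1443 (2001).
\bibitem{ky} J. A. Kennedy and J. A. Yorke, Univ. Iagel. Acta Math. {\bf 41}, 9 (2003).
\bibitem{lm} M.-C. Li and M. Malkin, Nonlinearity {\bf 19}, 795 (2006).
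\bibitem{jlm} J. Juang, M.-C. Li and M. Malkin, Nonlinearity {\bf 21}, 1019 (2008).
\bibitem{hlm} O. H\'enot, J.-P. Lessard and J. D. Mireles James, {\it The Mackey--Glass equation is chaotic}, arXiv:2612.30419 (2026).
\bibitem{aglm} F. T. Arecchi, G. Giacomelli, A. Lapucci and R. Meucci, Phys. Rev. A {\bf 45}, R4225 (1992).
\bibitem{pt} J. Palis and F. Takens, {\it Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations} (Cambridge University Press, 1993).
\bibitem{aa} S. Aubry and G. Abramovici, Physica D {\bf 43}, 199 (1990).
\bibitem{lin} X.-B. Lin, Proc. Roy. Soc. Edinburgh A {\bf 116}, 295 (1990).
\bibitem{sand} B. Sandstede, Trans. Amer. Math. Soc. {\bf 350}, 429 (1998).
\end{thebibliography}

\end{document}
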